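\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\BMO}{\mathrm{BMO}}

\title[Sharp propagation of chaos without smallness condition]{Sharp propagation of chaos with non constant diffusion and singular drift, without smallness condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the sharp bound $\mathcal O(k^2/N^2)$ on the relative entropy of $k$ particles among $N$ on the torus, when the diffusion coefficient is uniformly elliptic and depends on the empirical measure with arbitrary strength. This removes the smallness condition of Grass, Guillin and Poquet \cite{GGP}. The drift may contain a divergence free $\BMO^{-1}$ kernel of any size, which also removes the weak interaction condition of Wang \cite{Wang}. The bound is uniform in time for Landau-like equations and for the 2D vortex model at every positive viscosity. Two examples show that the rate is optimal and that ellipticity of the limit equation alone is not enough.
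\end{abstract}

\maketitle

\section{Introduction and main results}

Consider $N\ge2$ particles on $\T^d=(\mathbb R/\mathbb Z)^d$, driven by independent Brownian motions:
\begin{equation}\label{eq:particles}
dV^{i}_t=\frac1N\sum_{j=1}^N b(V^i_t-V^j_t)\,dt+\sqrt2\Bigl(a_1(V^i_t)+\frac1N\sum_{j=1}^Na_2(V^i_t-V^j_t)\Bigr)^{\frac12}dB^i_t .
\end{equation}
In the whole paper $a_1,a_2$ are symmetric matrix fields, $a_1$, $a_2$, $\nabla\cdot a_1$, $\nabla\cdot a_2$ are bounded, and
\begin{equation}\label{eq:drift}
b=b_0+\nabla\cdot\Psi,\qquad b_0\text{ bounded},\qquad \Psi\in\BMO\text{ a skew-symmetric matrix field}.
\end{equation}
Here $(\nabla\cdot\Psi)_l=\sum_m\partial_m\Psi_{lm}$, and the terms $j=i$ in \eqref{eq:particles} are given constants $b(0)$ and $a_2(0)$. Since the coefficients may be rough, the law of \eqref{eq:particles} is understood as the limit of the laws obtained with mollified coefficients. This limit is constructed in Section~\ref{sec:prelim}.

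Two examples motivate this setting. For $a_1=0$ and $b=2\nabla\cdot a_2$, the mean field limit is a Landau-like equation, as in \cite{CGJ}. For $d=2$, $a_1=0$, $a_2=\nu\Id$ and $b=\nabla^\perp G$, where $G$ is the Green function of the torus and $b(0)=0$, we get the viscous vortex model. It satisfies \eqref{eq:drift} because $G\in\BMO$.

Let $\mu^{k,N}_t$ be the law of $(V^1_t,\dots,V^k_t)$. Propagation of chaos means that it approaches $\mu_t^{\otimes k}$ as $N\to\infty$, where the probability densities $\mu_t$ form a weak solution of the McKean--Vlasov equation
\begin{equation}\label{eq:limit}
\partial_t\mu=\nabla\cdot\bigl[(a_1+A*\mu)\nabla\mu-(\hat b*\mu-\nabla\cdot a_1)\mu\bigr],\qquad A:=a_2+\Psi,\quad \hat b:=b_0-\nabla\cdot a_2 .
\end{equation}
We have written the singular drift as a skew-symmetric diffusion, using $-\nabla\cdot(f\,\nabla\cdot\Psi)=\nabla\cdot(\Psi\nabla f)$. We measure the convergence with the relative entropy and Fisher information
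\[
H^k_t:=\int\mu^{k,N}_t\log\frac{\mu^{k,N}_t}{\mu_t^{\otimes k}},\qquad
I^k_t:=\sum_{i=1}^k\int\mu_t^{k,N}\Bigl|\nabla_{v_i}\log\frac{\mu^{k,N}_t}{\mu_t^{\otimes k}}\Bigr|^2 .
\]

We refer to \cite{Sznitman} for the classical theory. The entropy method of Jabin and Wang \cite{JW} handles $W^{-1,\infty}$ kernels of any size and gives $H^k_t=\mathcal O(k/N)$. It was made uniform in time for vortices in \cite{GLM}, and applied to interacting diffusion coefficients in \cite{CGJ,JM}. Lacker \cite{Lacker} used the BBGKY hierarchy to show that the true order is $k^2/N^2$, for constant diffusion and bounded or Lipschitz drift. Still with constant diffusion, his approach has led to uniform in time bounds \cite{LLF}, higher order expansions \cite{HCR}, convergence in Fisher information \cite{GGP2} and results for non pairwise interactions \cite{AL}.

The two works closest to ours both require a small interaction. Wang \cite{Wang} takes the identity as diffusion matrix and a drift with divergence free singular part $\nabla\cdot W$. He obtains the sharp entropy bound when $\|W\|_\infty<1$, which for vortices means a large viscosity, and leaves open whether this restriction can be lifted. For vortices of arbitrary strength he obtains a $\chi^2$ bound for short times. Grass, Guillin and Poquet \cite{GGP} treat \eqref{eq:particles} with bounded $b$, under the condition
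\begin{equation}\label{eq:small}
\sup_{v,z}\|a_2(v)-a_2(z)\|<\lambda,
\end{equation}
where $\lambda$ is the ellipticity constant. In both papers the bound on $\frac d{dt}H^k_t$ contains a term $-c_1I^k_t+c_2I^{k+1}_t$, and smallness serves to ensure $c_1>c_2$. We show that neither condition is needed.

\begin{theorem}\label{th:main}
Let $T>0$, let $\mu$ solve \eqref{eq:limit} on $[0,T]$, and assume:
\begin{enumerate}
\item[(i)] {\sl Initial chaos:} $H^k_0\le C_0k^2/N^2$ for $1\le k\le N$.
\item[(ii)] {\sl Exchangeability:} the law $\mu_0^{N,N}$ is symmetric.
\item[(iii)] {\sl Ellipticity:} $a_1(v)+a_2(z)\ge\lambda\Id$ for some $\lambda>0$ and all $v,z\in\T^d$.
\item[(R)] {\sl Regularity of the limit:} $\log\mu\in L^\infty(0,T;C^\alpha)$ and $\nabla\log\mu\in L^r(0,T;L^q)$, for some $\alpha\in(0,1)$ and $q,r\in(2,\infty]$ with $\frac2r+\frac dq<1$.
\end{enumerate}
Then there is a constant $M$, depending only on $C_0$, $T$, $\mu$ and the coefficients, such that
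\[
H^k_t\le M\frac{k^2}{N^2}\qquad\text{for all }1\le k\le N,\ t\in[0,T].
\]
Moreover, if \emph{(iii)} holds, $a_1$ is continuous and $\mu_0$ is a positive H\"older continuous density, then \eqref{eq:limit} has a unique solution satisfying \emph{(R)} for every $T$.
\end{theorem}

For a class of systems that contains the two examples above (with $a_2$ even), the constant does not depend on time.

\begin{theorem}\label{th:uniform}
Let $a_1=0$, let $a_2$ be even, and let $b=\vartheta\,\nabla\cdot a_2+\nabla\cdot\Psi$ with $\vartheta\in[0,2]$. Assume \emph{(i)--(iii)}, and that $\mu_0$ is positive and H\"older continuous. Then there is $M$, independent of $N$ and $k$, such that
\[
\sup_{t\ge0}H^k_t\le M\frac{k^2}{N^2}.
\]
If $\vartheta=1$ and $b(0)=0$, then $H^k_t\le Me^{-\kappa t}k^2/N^2$ for some $\kappa>0$ independent of $N$ and $k$. In particular, this last bound holds for the vortex model with any viscosity $\nu>0$.
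\end{theorem}

Finally, the rate cannot be improved, even for independent initial data, and (iii) cannot be replaced by the ellipticity of \eqref{eq:limit}.

\begin{proposition}\label{prop:sharp}
In both statements below, $a_1=0$ and $\mu_t\equiv1$.
\begin{enumerate}
\item[(a)] Let $d=1$, $b=0$, $a_2(v)=2+\cos2\pi v$ and $\mu_0^{N,N}\equiv1$. There is $t_0>0$ such that $H^k_t\ge t^2(k-1)^2/(4N^2)$ for all $t\le t_0$, $N\ge2$ and $k\le N$.
\item[(b)] Let $d=2$. There are smooth $b$ and $a_2\ge0$ with $a_2*\mu_t=\Id$ and, for each $N\ge2$, an initial law satisfying \emph{(i)} with $C_0=2$ and \emph{(ii)}, such that $H^k_1\ge k/(4N)$ for all $k\le N$.
\end{enumerate}
\end{proposition}

\noindent\textbf{Remarks}
\begin{itemize}
\item Theorem~\ref{th:main} does not trade \eqref{eq:small} for extra regularity. The proof in \cite{GGP} relies on the bound $\sup_{t\le T}\|\nabla\log\mu_t\|_\infty<\infty$, although it is not listed in their statement, and this bound implies (R). In \cite{Wang}, $\nabla^2\log\mu$ is required to be bounded as well. Like these papers, we do not treat singular or vanishing $\mu_0$.
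\item All the kernels of \cite{Wang} are of the form \eqref{eq:drift}. Indeed, if $K=\nabla\cdot W$ is divergence free and $W$ is bounded, then $K=\nabla\cdot\Psi$ with $\Psi_{lm}=\Delta^{-1}(\partial_mK_l-\partial_lK_m)$, and second order Riesz transforms map $L^\infty$ to $\BMO$. Our proofs also apply to the normalisation $\frac1{N-1}\sum_{j\ne i}$ used there, which only changes the average over $j$ in \eqref{eq:dH}.
\item The proof rests on bounding the terms that required smallness by the \emph{increment} $I^{k+1}_t-I^k_t$, for which a large constant is harmless. For the diffusion, this comes from the martingale property of the scores. That property is classical (see \cite{Carlen}), and such increments appear in \cite{GGP2} in the evolution of $I^k_t$. For the singular drift, it comes from a weighted div-curl estimate, Lemma~\ref{lem:divcurl}.
\end{itemize}

\section{Proof of Theorem \ref{th:main}}

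\subsection{A div-curl estimate and the Fokker--Planck equation}\label{sec:prelim}

The $\BMO$ seminorm of a function on $\T^d$ is that of its periodic extension. Recall that $\BMO\subset L^m(\T^d)$ for all $m<\infty$, and that mollification does not increase the seminorm. We use the theorem of Coifman, Lions, Meyer and Semmes \cite{CLMS} in the following dual form, as is done for divergence free drifts in \cite{SSSZ}.

\begin{proposition}\label{prop:clms}
For every bounded skew-symmetric matrix field $\Phi$ and all $f,g\in H^1(\T^d)$,
\[
\Bigl|\int\nabla g\cdot\Phi\nabla f\Bigr|\le C_d\|\Phi\|_{\BMO}\|\nabla f\|_2\|\nabla g\|_2 .
\]
\end{proposition}

The result is usually stated on $\mathbb R^d$. To get the periodic case, multiply $f$ and $g$ by a cutoff equal to $1$ on $[-R,R]^d$ with a transition layer of width one, divide by $(2R)^d$ and let $R\to\infty$. The next lemma inserts an arbitrary weight in this inequality, with the same constant.

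\begin{lemma}\label{lem:divcurl}
Let $\Phi$ be as above and $h,\ell\in H^1(\T^d)$, with $h$ between two positive constants. Then
\[
\Bigl|\int\nabla\ell\cdot\Phi\nabla h\Bigr|\le C_d\|\Phi\|_{\BMO}\Bigl(\int\frac{|\nabla h|^2}h\Bigr)^{\frac12}\Bigl(\int h|\nabla\ell|^2\Bigr)^{\frac12}.
\]
\end{lemma}

\begin{proof}
For $\tau>0$, let $f=\sqrt h\cos(\tau\ell)$ and $g=\sqrt h\sin(\tau\ell)$, as in the Madelung transform. Since $\Phi$ is skew-symmetric,
\[
\nabla g\cdot\Phi\nabla f=\frac\tau2\nabla\ell\cdot\Phi\nabla h,\qquad|\nabla f|^2+|\nabla g|^2=\frac{|\nabla h|^2}{4h}+\tau^2h|\nabla\ell|^2 .
\]
Proposition~\ref{prop:clms} thus gives
\[
\Bigl|\int\nabla\ell\cdot\Phi\nabla h\Bigr|\le C_d\|\Phi\|_{\BMO}\Bigl(\frac1{4\tau}\int\frac{|\nabla h|^2}h+\tau\int h|\nabla\ell|^2\Bigr),
\]
and we optimise in $\tau$.
\end{proof}

We also need pointwise bounds that do not depend on the skew-symmetric part of the diffusion. They follow from the Moser--Alikakos iteration \cite{Alikakos}.

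\begin{lemma}\label{lem:moser}
Let $F_t$ be smooth positive probability densities on $\T^n$ solving $\partial_tF=\nabla\cdot(Q\nabla F-cF)$, where $\zeta\cdot Q\zeta\ge\lambda|\zeta|^2$ for all $\zeta$ and $|c|\le\Lambda$. Then $F$ is bounded on $[0,\infty)\times\T^n$ in terms of $n,\lambda,\Lambda,\sup F_0$, and $1/F$ is bounded on $[0,T]\times\T^n$ in terms of $n,\lambda,\Lambda,T,\inf F_0$.
\end{lemma}

\begin{proof}
For $m\ge2$ or $m\le-1$, integration by parts and Young's inequality give
\[
\frac d{dt}\int F^m\le-\lambda\int|\nabla F^{m/2}|^2+Cm^2\int F^m .
\]
By the Nash inequality $\|w\|_2^2\le\epsilon\|\nabla w\|_2^2+C\epsilon^{-n/2}\|w\|_1^2$, with $\epsilon\le1$ of order $m^{-2}$, the right-hand side is at most $-\int F^m+C|m|^{n+2}(\int F^{m/2})^2$. Hence
\[
\sup_{t\le T}\int F_t^m\le\max\Bigl\{\int F_0^m,\ C|m|^{n+2}\sup_{t\le T}\Bigl(\int F_t^{m/2}\Bigr)^2\Bigr\}.
\]
Take $|m|$-th roots and iterate along $m=2^j$ and along $m=-2^j$, $j\ge1$. The product of the constants converges. The first iteration starts from $\int F=1$, and the second from $\int F_t^{-1}\le e^{Ct}\int F_0^{-1}$.
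\end{proof}

We can now construct $F_t=\mu^{N,N}_t$. Put $A_{ij}=A(v_i-v_j)$ and $\hat b_{ij}=\hat b(v_i-v_j)$ for $i\ne j$, and $A_{ii}=a_2(0)$, $\hat b_{ii}=b(0)$. The Fokker--Planck equation of \eqref{eq:particles} reads $\langle\partial_tF,\varphi\rangle=-\mathcal E(F,\varphi)$, where
\begin{equation}\label{eq:FP}
\mathcal E(F,\varphi)=\frac1N\sum_{i,j=1}^N\int\nabla_{v_i}\varphi\cdot\Bigl[\bigl(a_1(v_i)+A_{ij}\bigr)\nabla_{v_i}F-\bigl(\hat b_{ij}-\nabla\cdot a_1(v_i)\bigr)F\Bigr].
\end{equation}
Mollify $a_1,a_2,b_0,\Psi$, keeping the constants $A_{ii},\hat b_{ii}$. This preserves (iii). Call $\mathcal E^\varepsilon$ and $F^\varepsilon$ the corresponding form and law. By Proposition~\ref{prop:clms}, applied in each variable $v_i$, the forms $\mathcal E^\varepsilon$ are bounded on $H^1\times H^1$ uniformly in $\varepsilon$, for fixed $N$. They also satisfy $\mathcal E^\varepsilon(F,F)\ge\frac\lambda2\|\nabla F\|_2^2-C_N\|F\|_2^2$. They converge to $\mathcal E$ when $\varphi$ is smooth, so they converge on all of $H^1\times H^1$. This defines $\mathcal E$ on that space: an integral of $\Psi$ against two gradients means the limit of the same integral with the mollified field $\Psi^\varepsilon$.

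If $F_0\in L^2$, then $F^\varepsilon$ is bounded in $L^2_tH^1\cap H^1_tH^{-1}$. The coefficients converge in $L^2$, so every weak limit solves $\langle\partial_tF,\varphi\rangle=-\mathcal E(F,\varphi)$. This solution is unique by the energy estimate, and therefore $F^\varepsilon_t\rightharpoonup F_t$ for each $t$. The maps $F_0\mapsto F^\varepsilon_t$ are $L^1$ contractions, so the convergence extends to all densities $F_0$, and $F_0\mapsto F_t$ is an $L^1$ contraction. Note that under (i) and (R) the initial law has a density.

It suffices to prove our upper bounds when $F_0$ lies between two positive constants. Indeed, fix $N$ and normalise $\min(\max(F_0,1/n),n)$. These symmetric densities converge to $F_0$ in $L^1$ and are eventually dominated by $2(1+F_0)$, so the entropies of their marginals converge to $H^k_0$. They thus satisfy (i) with constants tending to $C_0$, and the bounds at time $t$ pass to the limit by lower semicontinuity. We make this assumption from now on. By Lemma~\ref{lem:moser} and comparison with the solution started from $1$, $F$ then stays between two positive constants on bounded time intervals. These constants depend on $N$ and are used only to justify the computations.

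\subsection{Evolution of the relative entropy and the hierarchy of inequalities}\label{sec:hierarchy}

In this subsection, constants depend only on the coefficients, the exponents in (R) and $\sup_{t\le T}\|\log\mu_t\|_{C^\alpha}$. We work at almost every fixed time, often omit $t$, and let $(V_1,\dots,V_N)$ have law $F_t$. Set
\[
\xi=\nabla\log\mu,\qquad h_k=\frac{\mu^{k,N}}{\mu^{\otimes k}},\qquad u_k=\nabla_{v_1}\log h_k,\qquad J_k=\E|u_k|^2=\frac{I^k}k .
\]
Differentiating $h_k=\int h_N\,d\mu^{\otimes(N-k)}$ in $v_1$ shows that $(u_k)_k$ is a martingale:
\begin{equation}\label{eq:martingale}
u_k=\E[u_N\mid V_1,\dots,V_k],\qquad\text{so that}\qquad D_k:=J_{k+1}-J_k=\E|u_{k+1}-u_k|^2 .
\end{equation}
We put $J_{N+1}=J_N$ and $D_N=0$, and $H^k=H^N$, $I^k=I^N$ for $k>N$. The inequality $\log x\ge2(1-x^{-1/2})$ gives, for $k<N$,
\begin{equation}\label{eq:hellinger}
\int\bigl(\sqrt{h_{k+1}}-\sqrt{h_k}\bigr)^2d\mu^{\otimes(k+1)}\le\E\log\frac{h_{k+1}}{h_k}=H^{k+1}-H^k .
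\end{equation}

Both $\mu^{k,N}$ and $\mu^{\otimes k}$ belong to $L^2_tH^1\cap H^1_tH^{-1}$ and lie between positive constants. So $H^k$ is absolutely continuous, and
\[
\frac d{dt}H^k=\langle\partial_tF,\log h_k\rangle-\langle\partial_t\mu^{\otimes k},h_k\rangle .
\]
We insert \eqref{eq:limit} and \eqref{eq:FP}, and use exchangeability and $\nabla_{v_1}F=F(u_N+\xi(v_1))$. The terms $a_1\xi$ and $\nabla\cdot a_1$ cancel, and we find
\begin{equation}\label{eq:dH}
\frac1k\frac d{dt}H^k=\frac1N\sum_{j=1}^NT_j,\qquad T_j=-\E\bigl[u_k\cdot(a_1(V_1)+A_{1j})u_N\bigr]+\E[u_k\cdot\beta_{1j}].
\end{equation}
Here $\beta_{1j}=\beta(V_1,V_j)$ for $j\ne1$ and $\beta_{11}=\beta^0(V_1)$, with
\begin{align*}
\beta(v,z)&=\hat b(v-z)-\hat b*\mu(v)-\bigl(A(v-z)-A*\mu(v)\bigr)\xi(v),\\
\beta^0(v)&=b(0)-\hat b*\mu(v)-\bigl(a_2(0)-A*\mu(v)\bigr)\xi(v).
\end{align*}
The kernel $\beta$ is centred, that is, $\int\beta(v,z)\mu(z)\,dz=0$.

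\medskip\noindent\emph{Step 1: size of $\beta$.}
Fix $p$ with $\max(d,2)<p<q$ and $\frac2r+\frac dp\le1$, and let $\delta=(\lambda/12)^2$. The Gagliardo--Nirenberg inequality reads $\|f\|_{2p/(p-2)}\le C\|\nabla f\|_2^{d/p}\|f\|_2^{1-d/p}+C\|f\|_2$. With the H\"older and Young inequalities, it gives for $U\in L^p(\T^d)$ and $f\in H^1(\T^d)$
\begin{equation}\label{eq:sobolev}
\int|U|^2f^2\,d\mu\le\delta\int|\nabla f|^2d\mu+\omega(\|U\|_p)\int f^2d\mu,\qquad\omega(x):=C\bigl(x^2+x^{\frac{2p}{p-d}}\bigr).
\end{equation}
Define
\[
\gamma_t=\omega\bigl(\sup_z\|\beta(\cdot,z)\|_p\bigr),\qquad\sigma_t=\gamma_t+\omega(\|\beta^0\|_p).
\]
Since $A\in L^m$ for all finite $m$ and $p<q$,
\begin{equation}\label{eq:beta}
\sup_z\|\beta(\cdot,z)\|_p+\|\beta^0\|_p\le C\bigl(\|\hat b\|_\infty+|b(0)|+\|\xi_t\|_q\bigr).
\end{equation}
As $2p/(p-d)\le r$, both $\gamma$ and $\sigma$ are integrable on $[0,T]$.

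\medskip\noindent\emph{Step 2: the terms $j\le k$.}
By \eqref{eq:martingale}, we may replace $u_N$ by $u_k$ in $T_j$. The skew-symmetric part then vanishes, and the first term of $T_j$ is at most $-\lambda J_k$. By \eqref{eq:martingale} again and exchangeability, the second term equals $\E[u_1\cdot\beta_{11}]$ if $j=1$ and $\E[u_2\cdot\beta_{12}]$ otherwise. Applying \eqref{eq:sobolev} in $v_1$ to $\sqrt{h_1}$ and $\sqrt{h_2}$, we see that $\E|\beta_{11}|^2$ and $\E|\beta_{12}|^2$ are at most $\delta J_2+\sigma_t$. Since $J_1\le J_2\le J_{k+1}$, we obtain
\begin{equation}\label{eq:inner}
T_j\le-\lambda J_k+\sqrt\delta\,J_{k+1}+\sqrt{\sigma_tJ_2}\qquad(j\le k).
\end{equation}

\medskip\noindent\emph{Step 3: the terms $j>k$.}
These are all equal to $T_{k+1}$, in which we may replace $u_N$ by $u_{k+1}$. Thus $T_{k+1}=K_1+K_2+K_3$, with
\begin{gather*}
K_1=-\E\bigl[u_k\cdot\bigl(a_1(V_1)+a_2(V_1-V_{k+1})\bigr)u_{k+1}\bigr],\\
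K_2=-\lim_{\varepsilon\to0}\E\bigl[u_k\cdot\Psi^\varepsilon(V_1-V_{k+1})u_{k+1}\bigr],\qquad K_3=\E\bigl[u_k\cdot\beta(V_1,V_{k+1})\bigr].
\end{gather*}
In $K_1$, write $u_{k+1}=u_k+(u_{k+1}-u_k)$. Then (iii) and \eqref{eq:martingale} give
\begin{equation}\label{eq:K1}
K_1\le-\lambda J_k+C\sqrt{J_{k+1}D_k}.
\end{equation}
This is the estimate that makes \eqref{eq:small} unnecessary.

For $K_2$, let $\ell=\log(h_{k+1}/h_k)$ and $\Phi_z(v)=\mu(v)\Psi^\varepsilon(v-z)$. We have $\nabla_{v_1}\ell=u_{k+1}-u_k$ and $u_{k+1}\cdot\Psi^\varepsilon u_{k+1}=0$. Therefore
\begin{equation}\label{eq:K2a}
-\E[u_k\cdot\Psi^\varepsilon u_{k+1}]=\int\Bigl(\int\nabla_{v_1}\ell\cdot\Phi_{v_{k+1}}\nabla_{v_1}h_{k+1}\,dv_1\Bigr)d\mu^{\otimes k}(v_2,\dots,v_{k+1}).
\end{equation}
We claim that $\|\Phi_z\|_{\BMO}\le C$, uniformly in $z$ and $\varepsilon$. On a cube $\mathcal Q$ of side $R\le1$, freeze $\mu$ at the centre. The mean oscillation of $\Phi_z$ on $\mathcal Q$ is then at most
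\[
\|\mu\|_\infty\|\Psi\|_{\BMO}+C\|\mu\|_{C^\alpha}R^{\alpha-d}\int_{\mathcal Q}|\Psi^\varepsilon(v-z)|\,dv\le C\|\mu\|_{C^\alpha}\bigl(\|\Psi\|_{\BMO}+\|\Psi\|_{d/\alpha}\bigr).
\]
On larger cubes it is at most $C\|\mu\|_\infty\|\Psi\|_1$ by periodicity, which proves the claim. Now apply Lemma~\ref{lem:divcurl} to the inner integral in \eqref{eq:K2a}, and the Cauchy--Schwarz inequality to the outer one. Since $dv_1\le C\mu(v_1)dv_1$, we get
\begin{equation}\label{eq:K2}
|K_2|\le C\bigl(\E|u_{k+1}|^2\bigr)^{\frac12}\bigl(\E|u_{k+1}-u_k|^2\bigr)^{\frac12}=C\sqrt{J_{k+1}D_k}.
\end{equation}

For $K_3$, let $f=\sqrt{h_{k+1}}-\sqrt{h_k}$. Since $\beta$ is centred,
\[
K_3=\int u_k\cdot\beta(v_1,v_{k+1})\bigl(\sqrt{h_{k+1}}+\sqrt{h_k}\bigr)f\,d\mu^{\otimes(k+1)}\le2\sqrt{J_k}\Bigl(\int|\beta|^2f^2d\mu^{\otimes(k+1)}\Bigr)^{\frac12}.
\]
Moreover $\int|\nabla_{v_1}f|^2d\mu^{\otimes(k+1)}\le\frac12(J_k+J_{k+1})\le J_{k+1}$. So \eqref{eq:sobolev}, applied in $v_1$, and \eqref{eq:hellinger} give
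\begin{equation}\label{eq:K3}
K_3\le2\sqrt\delta\,J_{k+1}+2\sqrt{\gamma_tJ_{k+1}(H^{k+1}-H^k)}.
\end{equation}

\medskip\noindent\emph{Step 4: the hierarchy.}
We insert \eqref{eq:inner}, \eqref{eq:K1}, \eqref{eq:K2} and \eqref{eq:K3} in \eqref{eq:dH}, and recall that $2\sqrt\delta=\lambda/6$:
\[
\frac1k\frac d{dt}H^k\le-\lambda J_k+\frac\lambda6J_{k+1}+C\sqrt{J_{k+1}D_k}+2\sqrt{\gamma_tJ_{k+1}(H^{k+1}-H^k)}+\frac kN\sqrt{\sigma_tJ_2}.
\]
By Young's inequality, the second, third and fourth terms add up to at most
\[
\frac\lambda2J_{k+1}+\frac{3C^2}{2\lambda}D_k+\frac{6\gamma_t}\lambda(H^{k+1}-H^k).
\]
Finally, $J_{k+1}=J_k+D_k$ and $kD_k\le I^{k+1}-I^k$. With $L=\frac\lambda2+\frac{3C^2}{2\lambda}$, we have proved that
\begin{equation}\label{eq:system}
\frac d{dt}H^k_t\le-\frac\lambda2I^k_t+L\bigl(I^{k+1}_t-I^k_t\bigr)+\frac{6\gamma_t}\lambda k\bigl(H^{k+1}_t-H^k_t\bigr)+\frac{k^2}N\sqrt{\sigma_tJ_2}
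\end{equation}
for $1\le k\le N$. With our conventions, the case $k=N$ implies \eqref{eq:system} for all $k>N$.

\subsection{Resolution of the hierarchy}

The following lemma is a variant of the estimates of Lacker \cite{Lacker} and Wang \cite{Wang}, adapted to our source term and to coefficients that are only integrable in time. Weighted sums over $k$, and the idea of running the estimate twice, already appear in \cite{Wang}.

\begin{lemma}\label{lem:ode}
Let $x_k\ge0$ be absolutely continuous and $y_k\ge0$ be integrable on $[0,T]$, for $k\ge1$. Suppose that $x_k\le x_{k+1}$ and that $(x_k,y_k)=(x_N,y_N)$ for $k\ge N$. Let $c,L>0$ and $\kappa\ge0$, and let $g,\sigma\ge0$ be integrable. Assume that, for all $k\geq 1$, $x_k(0)\le C_0k^2/N^2$ and
\[
x_k'\le-\kappa x_k-2cy_k+L(y_{k+1}-y_k)+g\,k(x_{k+1}-x_k)+\frac{k^2}N\sqrt{\sigma y_2}\quad\text{a.e.}
\]
Then, with $C$ depending only on $c$ and $L$,
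\[
x_k(t)\le Ce^{6\int_0^tg}\,S_t\,\frac{k^2}{N^2},\qquad S_t:=C_0e^{-\kappa t}+\int_0^te^{-\kappa(t-s)}\sigma_s\,ds .
\]
\end{lemma}

\begin{proof}
Let $\epsilon_0=\min(\frac12,\frac c{2L})$. For $\rho\in[1-\epsilon_0,1)$, summation by parts gives
\begin{gather*}
L\sum_{k\ge1}\rho^k(y_{k+1}-y_k)\le L(\rho^{-1}-1)\sum_{k\ge1}\rho^ky_k\le c\sum_{k\ge1}\rho^ky_k,\\
\sum_{k\ge1}k\rho^k(x_{k+1}-x_k)\le(1-\rho)\sum_{k\ge1}k\rho^{k-1}x_k .
\end{gather*}
We also have $\sum_kk^2\rho^k\le2(1-\rho)^{-3}$. Fix $t$ and $\epsilon\in(0,\epsilon_0]$, and set for $s\le t$
\[
\rho_s=1-\epsilon e^{-\int_s^tg},\qquad z(s)=\sum_{k\ge1}\rho_s^kx_k(s),\qquad P=2e^{3\int_0^tg}.
\]
Since $\rho_s'=-g_s(1-\rho_s)$, the terms of $z'$ that contain $g$ have a nonpositive sum. Of the remaining dissipation $-c\sum_k\rho_s^ky_k$ we keep only the term $k=2$. This gives
\[
z'\le-\kappa z-\frac c4y_2+\frac P{\epsilon^3N}\sqrt{\sigma y_2},\qquad z(0)\le\frac{PC_0}{\epsilon^3N^2}.
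\]
Let $Y=\int_0^te^{-\kappa(t-s)}y_2(s)\,ds$, which does not depend on $\epsilon$. Integrating and using the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:z}
z(t)+\frac c4Y\le\frac P{\epsilon^3}\Bigl(\frac{S_t}{N^2}+\frac{\sqrt{S_tY}}N\Bigr).
\end{equation}
The choice $\epsilon=\epsilon_0$ yields $Y\le CP^2S_t/N^2$. We insert this in \eqref{eq:z} with $\epsilon=\epsilon_0/k$, and get $z(t)\le CP^2S_tk^3/N^2$. For this $\epsilon$, monotonicity in $k$ gives $z(t)\ge x_k(t)(1-\epsilon)^k/\epsilon\ge kx_k(t)$, and the result follows.
\end{proof}

By \eqref{eq:system} and $J_2\le y_2$, the lemma applies to $x_k=H^k$ and $y_k=I^k$, with $\kappa=0$, $c=\lambda/4$ and $g=6\gamma/\lambda$. Hence
\begin{equation}\label{eq:final}
H^k_t\le C\exp\Bigl(C\int_0^t\gamma_s\,ds\Bigr)\Bigl(C_0+\int_0^t\sigma_s\,ds\Bigr)\frac{k^2}{N^2},
\end{equation}
which is the first assertion of Theorem~\ref{th:main}.

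\subsection{Regularity of the limit}\label{sec:regularity}

A solution satisfying (R) is unique: by \eqref{eq:final}, it is the limit of $\mu^{1,N}_t$ for the initial law $\mu_0^{\otimes N}$. To construct one, assume that $a_1$ is continuous and that $\mu_0$ is positive and H\"older continuous. Mollify the coefficients and $\mu_0$. Then \eqref{eq:limit} has a smooth positive solution $\mu$, and the bounds below are uniform in the mollification.

Write the equation as $\partial_t\mu=\nabla\cdot(Q\nabla\mu-c\mu)$, with $Q=a_1+A*\mu$ and $c=\hat b*\mu-\nabla\cdot a_1$. By Lemma~\ref{lem:moser}, $\mu$ is bounded above for all times, and bounded below on each $[0,T]$. As $A\in L^1$, the matrix $Q$ is bounded. The De Giorgi--Nash--Moser theorem \cite[Chapter VI]{Lieberman} then bounds $\mu$ in the parabolic H\"older space of some exponent $\alpha\in(0,1)$, uniformly on $[0,\infty)\times\T^d$. In particular $Q$ is uniformly continuous.

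We can therefore use the interior $L^q$ gradient estimate for divergence form equations with continuous coefficients (see \cite{Krylov}). For $2\le q<\infty$ and every parabolic cylinder $\mathcal Q_R$ with $R\le1$ and $\mathcal Q_{2R}\subset\{t>0\}$, it states that
\[
\Bigl(\frac1{|\mathcal Q_R|}\int_{\mathcal Q_R}|\nabla\mu|^q\Bigr)^{\frac1q}\le C_q\Bigl(R^{-1}\operatorname*{osc}_{\mathcal Q_{2R}}\mu+\|c\mu\|_\infty\Bigr).
\]
The right-hand side is at most $CR^{\alpha-1}$. Choose $2<r<2/(1-\alpha)$, and then $q\ge r$ with $\frac2r+\frac dq<1$. For $t\le1$, covering $(t,2t)\times\T^d$ by cylinders of radius $\sqrt t/2$ gives
\[
\int_t^{2t}\|\nabla\mu_s\|_q^r\,ds\le Ct^{1-r(1-\alpha)/2}.
\]
This is summable over $t=2^{-j}$, and later times are covered by cylinders of a fixed radius. So (R) holds with uniform bounds. Along a subsequence, the solutions converge locally uniformly and their gradients converge weakly. The limit solves \eqref{eq:limit} and satisfies (R). This completes the proof of Theorem~\ref{th:main}.

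\section{Proof of Theorem \ref{th:uniform}}

Put $\tilde a=a_2-\lambda\Id$. This field is even and nonnegative, and $\hat b=(\vartheta-1)\nabla\cdot\tilde a$ with $|\vartheta-1|\le1$. We use twice the following consequence of the Cauchy--Schwarz inequality. If $X,X'$ are square integrable random vectors and the pairs $(V,X)$, $(V',X')$ are exchangeable, then
\begin{equation}\label{eq:positive}
\E\bigl[X\cdot\tilde a(V-V')\bigl(X-(\vartheta-1)X'\bigr)\bigr]\ge0 .
\end{equation}

\subsection{Long time behaviour of the limit}

We have $\hat b*\mu=(\vartheta-1)\,\tilde a*(\mu\xi)$. Taking $V,V'$ independent with law $\mu_t$, and $X=\xi(V)$, $X'=\xi(V')$ in \eqref{eq:positive}, we get
\[
\frac d{dt}\int\mu\log\mu=-\int\xi\cdot\bigl((a_2*\mu)\xi-\hat b*\mu\bigr)\,d\mu\le-\lambda\int|\xi|^2d\mu .
\]
By the logarithmic Sobolev and Pinsker inequalities, $\|\mu_t-1\|_1$ decays exponentially. By Section~\ref{sec:regularity}, $\mu$ is H\"older continuous uniformly in time. So are $Q=A*\mu$ and $c\mu$, because $a_1=0$. The interior Schauder estimate for divergence form equations \cite[Chapter IV]{Lieberman} then bounds $\mu_t$ in $C^{1,\alpha}$, uniformly for $t\ge1$. By interpolation, $\|\mu_t-1\|_{C^1}$ decays exponentially. Together with the lower bound on bounded time intervals, this gives, for some $\kappa_1>0$,
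\begin{equation}\label{eq:decay}
\sup_{t\ge0}\|\log\mu_t\|_{C^\alpha}<\infty,\qquad\|\xi_t\|_\infty\le Ce^{-\kappa_1t}\quad(t\ge1).
\end{equation}
In particular, the constants of Section~\ref{sec:hierarchy} do not depend on $T$. By the Holley--Stroock perturbation lemma and tensorisation, there is also $\kappa_0>0$ such that $\frac\lambda4I^k_t\ge\kappa_0H^k_t$ for all $t$, $k$ and $N$.

\subsection{A hierarchy with integrable growth rate}

When $\hat b\ne0$, the function $\gamma$ need not be integrable on $[0,\infty)$, so we regroup $K_1$ and $K_3$ for $t\ge1$. Let $w=\nabla_{v_{k+1}}\log h_{k+1}$. Since $u_k$ does not depend on $v_{k+1}$, an integration by parts in this variable gives
\[
\E\bigl[u_k\cdot\hat b(V_1-V_{k+1})\bigr]=(\vartheta-1)\,\E\bigl[u_k\cdot\tilde a(V_1-V_{k+1})\bigl(w+\xi(V_{k+1})\bigr)\bigr].
\]
Hence $K_1+K_3=-\E[u_k\cdot\Xi]+\E[u_k\cdot\beta^*(V_1,V_{k+1})]$, where
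\begin{align*}
\Xi&=\lambda u_{k+1}+\tilde a(V_1-V_{k+1})\bigl(u_{k+1}-(\vartheta-1)w\bigr),\\
\beta^*(v,z)&=(\vartheta-1)\bigl(\tilde a(v-z)\xi(z)-\tilde a*(\mu\xi)(v)\bigr)-\bigl(A(v-z)-A*\mu(v)\bigr)\xi(v).
\end{align*}
The pairs $(V_1,u_{k+1})$ and $(V_{k+1},w)$ are exchangeable. So $\E|\Xi|^2\le CJ_{k+1}$, and \eqref{eq:positive} gives $\E[u_{k+1}\cdot\Xi]\ge\lambda J_{k+1}$. By \eqref{eq:martingale},
\[
-\E[u_k\cdot\Xi]=-\E[u_{k+1}\cdot\Xi]+\E[(u_{k+1}-u_k)\cdot\Xi]\le-\lambda J_k+C\sqrt{J_{k+1}D_k},
\]
which replaces \eqref{eq:K1}. The kernel $\beta^*$ is centred and $\sup_z\|\beta^*(\cdot,z)\|_p\le C\|\xi_t\|_\infty$. The proof of \eqref{eq:K3} thus applies to it, with $\omega(C\|\xi_t\|_\infty)$ in place of $\gamma_t$.

After increasing $L$, we conclude from \eqref{eq:decay} that \eqref{eq:system} holds for almost every $t\ge0$, with the same $\sigma$ and with $\gamma$ replaced by a function integrable on $[0,\infty)$. Lemma~\ref{lem:ode}, with $\kappa=\kappa_0$ and $c=\lambda/8$, gives
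\[
H^k_t\le C\Bigl(C_0e^{-\kappa_0t}+\int_0^te^{-\kappa_0(t-s)}\sigma_s\,ds\Bigr)\frac{k^2}{N^2}.
\]
By \eqref{eq:beta} and \eqref{eq:decay}, $\sigma$ is integrable on $[0,1]$ and bounded on $[1,\infty)$. If $\vartheta=1$ and $b(0)=0$, then $\hat b=0$ and $\sigma$ decays exponentially. Both assertions of Theorem~\ref{th:uniform} follow.

\section{Proof of Proposition \ref{prop:sharp}}

\subsection{Optimality of the rate}

In case (a), $\mu\equiv1$ solves \eqref{eq:limit}, $C_0=0$, and $\gamma,\sigma$ are constant. So \eqref{eq:final} gives $H^k_t\le Ctk^2/N^2$ for $t\le1$. Let $c_{ij}=\cos2\pi(v_i-v_j)$ and $m(t)=\E[c_{12}]$. By It\^o's formula and exchangeability,
\[
m'(t)=-8\pi^2\Bigl[\Bigl(2+\frac1N\Bigr)\E[c_{12}]+\frac1N\E[c_{12}^2]+\frac{N-2}N\E[c_{12}c_{13}]\Bigr],
\]
the last term being absent if $N=2$. Under the uniform law, these three expectations are $0$, $\frac12$ and $0$. Pinsker's inequality therefore gives $m'(t)=-4\pi^2/N+\mathcal O(\sqrt t/N)$. Hence $m(t)\le-t/N$ for $t\le t_0$, with $t_0\in(0,1]$ independent of $N$.

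Now consider
\[
U=\frac1k\sum_{i\ne j\le k}c_{ij}=\frac1k\Bigl|\sum_{j\le k}e^{2\pi\mathrm iv_j}\Bigr|^2-1\ge-1 .
\]
It satisfies $\int U=0$ and $\int U^2=(k-1)/k\le1$. Since $e^x\le1+x+x^2$ for $x\le1$, we have $\log\int e^{-\tau U}\le\tau^2$ for $\tau\in[0,1]$. The variational formula for the entropy yields
\[
H^k_t\ge-\tau\E[U]-\tau^2\ge\tau\frac{(k-1)t}N-\tau^2 .
\]
Taking $\tau=(k-1)t/(2N)$ proves (a).

\subsection{Failure of the sharp rate without pointwise ellipticity}

The idea is to hide fine oscillations in a rare event on which the noise vanishes. Write $v=(x,y)\in\T^2$. Let $\chi\ge0$ be smooth on $\T$, with integral $1$ and vanishing on $[-\frac13,\frac13]$. Let $\phi$ be smooth on $\T$ and equal to $1/(1+y)$ on $[-\frac14,\frac14]$. Take
\[
a_2(v)=\chi(y)\Id,\qquad b(v)=\nabla\cdot a_2(v)+(\phi(y),0).
\]
The square root of a smooth nonnegative function on a torus is Lipschitz, so \eqref{eq:particles} is well posed. Since $\hat b=(\phi(y),0)$ is divergence free, the uniform law is stationary for \eqref{eq:particles} and for \eqref{eq:limit}, and $a_2*1=\Id$. If all the $y_i$ lie in $[0,\frac14]$, the noise vanishes, the $y_i$ do not move, and $x_i$ has the constant speed $s_i=\frac1N\sum_j\phi(y_i-y_j)$.

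Fix $N$, and let $g=e^N\mathbf 1_{[0,e^{-N}]}$, a probability density on $\T$. For an integer $n\ge1$, the law of the system is then given at all times by
\[
F_t=1-N^{-2}+N^{-2}G_t,\qquad G_t=\prod_{i=1}^N4\,\mathbf 1_{[0,\frac14]}(y_i)\,g\bigl(n(x_i+(1-t)s_i)\bigr),
\]
provided we start it from $F_0$, which is symmetric.

Let us check (i) for large $n$. By convexity, $H^k_0\le N^{-2}\int G^k_0\log G^k_0$, where $G_0^k$ is the $k$-particle marginal of $G_0$. For $k=N$, this gives $H^N_0\le(N+\log4)/N\le2$. For $k<N$, let $\bar G^k=\prod_{i\le k}4\,\mathbf 1_{[0,\frac14]}(y_i)$, and let $(\hat g_m)_{m\in\mathbb Z^k}$ be the Fourier coefficients of $g^{\otimes k}$. Integrating first in $x_{k+1},\dots,x_N$, then in $y_{k+1},\dots,y_N$, and using Parseval's identity, we get
\[
\|G^k_0-\bar G^k\|_2^2=4^{2k}\sum_{m\ne0}|\hat g_m|^2\int_{[0,\frac14]^k}\Bigl|4\int_0^{\frac14}\exp\Bigl(\frac{2\pi\mathrm in}N\sum_{j\le k}\frac{m_j}{1+y_j-y}\Bigr)dy\Bigr|^{2(N-k)}dy_1\cdots dy_k .
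\]
For $m\ne0$ and distinct $y_1,\dots,y_k$, the sum in the exponential is a non constant rational function of $y$. It therefore pushes the Lebesgue measure forward to an absolutely continuous measure, and the inner integral tends to $0$ as $n\to\infty$ by the Riemann--Lebesgue lemma. By dominated convergence, $G_0^k\to\bar G^k$ in $L^2$. These densities are bounded uniformly in $n$, so $\int G_0^k\log G_0^k\to k\log4<2k$. Thus (i) holds with $C_0=2$ when $n$ is large enough.

At time $1$, we have $\mu^{1,N}_1=1-N^{-2}+4N^{-2}\mathbf 1_{[0,\frac14]}(y)g(nx)$. Consequently
\[
H^1_1\ge(1-N^{-2})\log(1-N^{-2})+N^{-2}\log\bigl(4N^{-2}e^N\bigr)\ge\frac{N-2\log N}{N^2}\ge\frac1{4N}.
\]
The entropy relative to a product measure is superadditive, so $H^k_1\ge kH^1_1$. This proves (b).

\begin{thebibliography}{99}

\bibitem{Alikakos} N.~D. Alikakos, \emph{$L^p$ bounds of solutions of reaction-diffusion equations}, Comm. Partial Differential Equations \textbf{4} (1979).

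\bibitem{AL} M.~Arnese and D.~Lacker, \emph{Sharp propagation of chaos for mean field Langevin dynamics, control, and games}, arXiv:2603.10988.

\bibitem{Carlen} E.~A. Carlen, \emph{Superadditivity of Fisher's information and logarithmic Sobolev inequalities}, J. Funct. Anal. \textbf{101} (1991).

\bibitem{CGJ} J.~A. Carrillo, S.~Guo and P.-E. Jabin, \emph{Mean-field derivation of Landau-like equations}, arXiv:2403.12651.

\bibitem{CLMS} R.~Coifman, P.-L. Lions, Y.~Meyer and S.~Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. \textbf{72} (1993).

\bibitem{GGP} J.~Grass, A.~Guillin and C.~Poquet, \emph{Sharp propagation of chaos for McKean-Vlasov equation with non constant diffusion coefficient}, arXiv:2410.20874.

\bibitem{GGP2} J.~Grass, A.~Guillin and C.~Poquet, \emph{Propagation of chaos in Fisher information}, arXiv:2511.20078.

\bibitem{GLM} A.~Guillin, P.~Le~Bris and P.~Monmarch\'e, \emph{Uniform in time propagation of chaos for the 2D vortex model and other singular stochastic systems}, arXiv:2108.08675.

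\bibitem{HCR} E.~Hess-Childs and K.~Rowan, \emph{Higher-order propagation of chaos in $L^2$ for interacting diffusions}, arXiv:2310.09654.

\bibitem{JW} P.-E. Jabin and Z.~Wang, \emph{Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels}, Invent. Math. \textbf{214} (2018).

\bibitem{JM} N.~Jiang and R.~Mo, \emph{Quantitative propagation of chaos for particle systems with bounded kernels and multiplicative noise}, arXiv:2604.11084.

\bibitem{Krylov} N.~V. Krylov, \emph{Parabolic and elliptic equations with VMO coefficients}, Comm. Partial Differential Equations \textbf{32} (2007).

\bibitem{Lacker} D.~Lacker, \emph{Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions}, Probab. Math. Phys. \textbf{4} (2023).

\bibitem{LLF} D.~Lacker and L.~Le~Flem, \emph{Sharp uniform-in-time propagation of chaos}, arXiv:2205.12047.

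\bibitem{Lieberman} G.~M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{SSSZ} G.~Seregin, L.~Silvestre, V.~\v Sver\'ak and A.~Zlato\v s, \emph{On divergence-free drifts}, J. Differential Equations \textbf{252} (2012).

\bibitem{Sznitman} A.-S. Sznitman, \emph{Topics in propagation of chaos}, Lecture Notes in Math. \textbf{1464}, Springer, 1991.

\bibitem{Wang} S.~Wang, \emph{Sharp local propagation of chaos for mean field particles with $W^{-1,\infty}$ kernels}, arXiv:2403.13161.

\end{thebibliography}

\end{document}
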